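# The complete classification of graded twisted planes

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify all graded twisted tensor products of $K[x]$ with $K[y]$ over an arbitrary field $K$, completing the partial classification of Bances and Valqui. The case that they left open consists of their family $B(a,L)$ and one new family $C^\pm(a,g/N)$, indexed by a scalar, a sign and a reduced fraction. The new planes are finitely presented. This answers two questions in Bances's thesis and disproves a conjecture of Bances and Valqui. We deduce the classification from a more general theorem, which lists all graded algebras $A$ generated in degree one with $\dim A_k=k+1$ for every $k$.

**Keywords:** graded twisted tensor product, Hilbert series, monomial algebra, Sturmian word, Rauzy graph.

## Introduction

A twisted plane over a field $K$ is a twisted tensor product of $K[x]$ with $K[y]$ in the sense of Čap, Schichl and Vanžura [7]. Several families were constructed in [12]. A graded twisted plane has basis $\{x^iy^j\}$, and its product is given by homogeneous commutation relations expressing each $y^kx$ in this basis. It has the *$m$-extension property* if the relations with $k\le m-1$ determine it.

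Conner and Goetz [8] classified the quadratic planes. The others were studied by Bances and Valqui [3] and in Bances's thesis [2], whose numbering we follow. They showed that, after rescaling $x$, such a plane is a particular example, or belongs to a family $A(n,d,a)$, or satisfies

$$y^kx=x^{k+1}-x^ky+y^{k+1}\quad(k<n),\qquad y^nx=dx^{n+1}-x^ny+(a+1)y^{n+1}\tag{1}$$

for some $n\ge2$ and $a\ne0,-1$, where $d=1/(1+a)$.

Case (1) was not classified. Within it they found the planes $B(a,L)$, attached to certain sequences $0=L_0<L_1<L_2<\cdots$ and given by

$$y^k(x-y)=\begin{cases}d^jx^k(x-y)&\text{if }L_j<k<L_{j+1},\\ d^jx^{k+1}-d^{j-1}x^ky+ay^{k+1}&\text{if }k=L_j,\ j\ge1.\end{cases}\tag{2}$$

They conjectured that no plane in case (1) has the $m$-extension property for any $m$. The thesis asks whether this is so, and whether two further candidates for the relation in degree $2n+1$ actually occur.

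We settle case (1). Take coprime integers $g,N$ with $2\le g<N/2$. Let $p$ be the inverse of $g$ modulo $N$, with $0<p<N$, and put

$$q=N-p,\qquad p'=(pg-1)/N,\qquad q'=g-p'.$$

Impose (2) for $k\le N-2$, with $L_j=\lfloor jN/g\rfloor$, together with one of the relations

$$y^{N-1}(x-y)=d^gx^N-d^{g-1}x^{N-1}y+ad^{q'}x^qy^p,\tag{3$^-$}$$

$$y^{N-1}(x-y)=d^{g-1}x^N-d^{g-1}x^{N-1}y-ad^{p'}x^py^q+ay^N.\tag{3$^+$}$$

Call the resulting algebras $C^-(a,g/N)$ and $C^+(a,g/N)$. Theorem 5.5 shows that they are twisted planes and that the following table is complete. In the table, $z=x-y$, and $Q_k,R_k$ are the polynomials recalled in Theorem 1.1.

| Relations | Family and parameters | Origin | Least $m$ with the $m$-extension property |
|---|---|---|---|
| $yx=\alpha x^2+\beta xy+\gamma y^2$ | quadratic; all $Q_k(\beta,\alpha\gamma)\neq0$ | [8] | $2$ |
| $zy^kz=0$ for all $k\ge 0$ | particular example | [2], [3] | none |
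| $zy^kz=0$ for $k\le n-2$, and $d\,zy^{n-1}z=(1-d)y^nz+azy^n$ | $A(n,d,a)$; all $R_k(a,d)\ne0$ | [2], [3] | $n+1$ |
| (2) for all $k$ | $B(a,L)$; $L$ quasi-balanced | [2], [3] | none |
| (2) for $k\le N-2$, and (3$^\pm$) | $C^\pm(a,g/N)$ | new | $N$ |

The proof uses the basis $\{x^iy^j\}$ only at the end. Theorem 4.2 classifies all graded algebras generated in degree one with $\dim A_k=k+1$. By Bergman's gap theorem [6], this is the smallest unbounded Hilbert function that such an algebra can have. The central step is Proposition 4.1: once two independent linear forms are nilpotent, every further relation is a monomial in them.

The combinatorics that we use is classical. Sequences with $k+1$ factors of each length $k$ were described by Coven and Hedlund [9], and Lemma 1.4 is a form of the evolution of Rauzy graphs in [1]. Monomial algebras of Sturmian words appear, for example, in [10]. Belov and Chernyatiev [4] used Rauzy graphs to describe the normal words of algebras whose Hilbert function is at most $k$ plus a constant. That determines an associated monomial algebra, whereas here we determine the multiplication itself.

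## 1. Preliminaries

### 1.1. Graded twisted planes

All graded algebras have $A_0=K$ and are generated by $A_1$, and isomorphisms preserve degrees. We say that $A$ has *minimal growth* if $\dim A_k=k+1$ for all $k$.

A *graded twisted plane* is a graded algebra with elements $x,y\in A_1$ such that the $x^iy^j$ form a basis. This is equivalent to giving a graded twisting map (see [2, Chapter 1]). We identify two planes when they have the same relations in $x,y$.

The following conditions on the known families are needed only in Section 5.

**Theorem 1.1** ([8], [2]).

1. *Define $P_k,Q_k\in K[b,c]$ by $P_1=Q_1=1$, $P_{k+1}=bP_k+Q_k$ and $Q_{k+1}=Q_k-cP_k$. Let $(\beta,\alpha\gamma)\ne(-1,1)$. A graded twisted plane with $yx=\alpha x^2+\beta xy+\gamma y^2$ exists if and only if $Q_k(\beta,\alpha\gamma)\neq0$ for all $k\geq1$.*

2. *Let $n\ge2$ and $(d,a)\ne(1,0)$. Put $R_k(a,d)=(1-d)^k+d\sum_{j=0}^{k-1}(1-d)^j(-a)^{k-1-j}$. A graded twisted plane with the relations in the third row of the table exists if and only if $R_k(a,d)\ne0$ for all $k\geq1$. It is then unique, and is denoted $A(n,d,a)$.*

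3. *Let $a\ne0,-1$ and $d=1/(1+a)$. Let $L_1=n\ge2$ and $L_{j+1}-L_j\in\{n,n+1\}$ for all $j\ge1$. The relations (2) define a graded twisted plane $B(a,L)$ if and only if $L$ is quasi-balanced, that is, $L_{i+j}-L_i-L_j\in\{0,1\}$ for all $i,j\ge1$.*

For part 1 see [8, Theorem 3.4] and [2, Sections 2.1 and 2.2]. Part 2 is [2, Theorem 3.2.3 and Corollary 3.2.7]. Part 3 is [2, Propositions 4.3.5 and 4.4.8].

### 1.2. Monomial algebras

We use words in two letters $w,z$. If $b$ is a letter, $\bar b$ is the other one. A *language* $X$ is a set of words closed under taking factors (contiguous subwords). We write $X_k$ for its words of length $k$, and $X^s$ for its words that do not contain the factor $s$. The algebra $K[X]$ is the quotient of $K\langle w,z\rangle$ by the words outside $X$. It has basis $X$.

A language is *extendable* if each of its words can be extended within it by a letter on the left and by a letter on the right. A word $v$ is *right special* if $vw,vz\in X$, and *left special* if $wv,zv\in X$. In an extendable language, $|X_{k+1}|-|X_k|$ is the number of right special words of length $k$, and also the number of left special ones.

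Order the words of each length lexicographically, with either $w>z$ or $z>w$.

**Lemma 1.2.** *Let $A=K[X]/I$, where $I$ is a graded ideal, and let $s$ be the largest word of a nonzero homogeneous element of $I$. Then every word of $X$ equals in $A$ a linear combination of words of $X^s$ that are not larger than it.*

**Proof.** A word containing $s$ equals in $A$ a combination of smaller words of the same length. Apply induction. ∎

### 1.3. Eights

The *Rauzy graph* $G_m(X)$ has vertex set $X_m$ and edge set $X_{m+1}$. Each edge goes from its prefix to its suffix. We identify a path of $j$ edges with the word of length $m+j$ that it spells.

**Definition 1.3.** A language $X$ is an *eight with centre* $u$, where $|u|=m$, if:

- (E1) $X$ is extendable and $|X_k|=k+1$ for $k\le m+1$;
- (E2) $G_m(X)$ is the union of two simple cycles $C_w,C_z$ that meet only at $u$, and $C_c$ leaves $u$ by the edge $uc$ and returns by the edge $cu$;
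- (E3) every path in $G_m(X)$ is a word of $X$.

Going once around $C_c$ spells a word $uv_c$. We call $(v_w,v_z)$ the *labels* of $X$, and put

$$p=|v_w|,\qquad q=|v_z|,\qquad N=p+q=m+2.$$

A word of $X$ of length at least $m$ is right special exactly when it ends in $u$. Hence $|X_N|=N+2$. The four words $buc\in X_N$, with $b,c$ letters, are the *turns*. The turn $buc$ passes from $C_b$ to $C_c$.

**Lemma 1.4.** *Let $X$ be an eight and let $s\in X_N$.*

1. *If $s$ is not a turn, the numbers $|X^s_k|$ are bounded.*
2. *If $s=wuz$ or $s=zuw$, then $X^s$ is extendable and $|X_k^s|=k+1$ for all $k$.*
3. *If $s=zuz$, then $X^s$ is an eight with centre $uv_w$ and labels $(v_w,v_zv_w)$. If $s=wuw$, it is an eight with centre $uv_z$ and labels $(v_wv_z,v_z)$.*

**Proof.** For part 1, the middle vertex of the path $s$ is not $u$, so $s$ lies on one cycle $C$. A path avoiding $s$ cannot run through all of $C$ from $u$ to $u$. It therefore consists of a piece of $C$, a path in the other cycle, and a last piece of $C$, where some parts may be empty. It is determined by its length, its first vertex and the length of the last piece. So there are at most $N^2$ such paths of each length.

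Now let $s=buc$ be a turn. The languages $X^s$ and $X$ agree in lengths at most $m+1$. The other three turns remain available, so $X^s$ is extendable. Its right special words of length at least $m+1$ are those ending in $\bar bu$.

In part 2 we have $\bar b=c$, and the cycle $C_c$ can now be entered only from itself. Thus there is exactly one right special word of each length, which gives the count.

In part 3 we may take $s=zuz$, by symmetry. For $m+1\le k\le m+p$, exactly one word of length $k$ ends in $wu$, namely a final segment of $C_w$. Hence $|X_k^s|=k+1$ for $k\le m+p+1$.

Put $u'=uv_w$. The words of $X^s$ are the factors of the words $u'v$, where $v$ is a product of copies of $v_w$ and $v_zv_w$. Thus $G_{m+p}(X^s)$ is covered by the two closed paths $u'v_w$ and $u'v_zv_w$, both based at $u'$. Together they have at most $2p+q=m+p+2$ edges and at most $m+p+1$ vertices. These are exactly the numbers of edges and vertices of the graph, so the paths are simple cycles meeting only at $u'$.

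The first cycle begins with $u'w$ and ends with $wu'$. The second begins with $u'z$ and ends with $zu'$. Finally, (E3) holds because $X^s$ is defined by excluding words of length at most $N\le m+p+1$. ∎

**Lemma 1.5.** *Let $X$ be an eight, and let $A=K[X]/I$ have minimal growth. Then $I_k=0$ for $k<N$, and $I_N$ is spanned by one element $r\neq0$. The lexicographically largest and smallest words of $r$ are turns.*

**Proof.** The first assertion follows by counting dimensions. If the largest word of $r$ were not a turn, Lemmas 1.2 and 1.4(1) would make $\dim A_k$ bounded. The smallest word is the largest for the opposite order of the letters. ∎

### 1.4. Directive sequences

A *directive sequence* $\omega$ is one of the following:

- an infinite sequence of terms $ww$ and $zz$;
- a finite sequence of such terms, followed by one last term $wz$ or $zw$.

The language $X^{(1)}$ of all words is an eight with empty centre and labels $(w,z)$. Suppose that $X^{(i)}$ is an eight with centre $u_i$, and that the $i$-th term of $\omega$ is $bc$. Put

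$$s_i=bu_ic,\qquad X^{(i+1)}=(X^{(i)})^{s_i}.$$

By Lemma 1.4 this process is well defined, and the lengths of the $s_i$ increase strictly. Let $X(\omega)$ be the language of words avoiding all the $s_i$, and put

$$S(\omega)=K[X(\omega)]=K\langle w,z\rangle/(s_1,s_2,\dots).$$

The language $X(\omega)$ agrees with $X^{(i)}$ in lengths less than $|s_i|$. Together with Lemma 1.4(2), this shows that $X(\omega)$ is extendable and that $S(\omega)$ has minimal growth. Different sequences give different languages, as one sees at the first term where they differ.

After $n-1$ initial terms $zz$, the excluded words are $zw^kz$ for $0\le k\le n-2$. The resulting eight has centre $w^{n-1}$ and labels $(w,zw^{n-1})$.

We call $\omega$ *proper* if it begins with $zz$ and contains $ww$. Its *order* is then the position $n\ge2$ of the first $ww$, and $s_n=w^{n+1}$.

## 2. The quadratic case and the algebras $E_n$

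For $n\ge1$ and $(\lambda,\mu)\ne(0,0)$, let $E_n(\kappa,\lambda,\mu)$ be the quotient of $K\langle w,z\rangle$ by the relations

$$zw^kz=0\quad(0\le k\le n-2),\qquad \kappa\,zw^{n-1}z+\lambda\,zw^n+\mu\,w^nz=0.$$

We also put $E_\infty=K\langle w,z\rangle/(zw^kz:k\ge0)$. This is $S(zz,zz,\dots)$, so it has minimal growth.

**Proposition 2.1.** *The algebra $E_n(\kappa,\lambda,\mu)$ has minimal growth.*

**Proof.** Passing to the opposite algebra interchanges $\lambda$ and $\mu$, so we may assume $\mu\ne0$. With $w>z$, the leading words of the relations are the $zw^kz$ and $w^nz$.

Overlaps between two monomial relations resolve trivially. The remaining overlaps are $w^nzw^kz$ with $k\le n-2$. One reduction gives $0$. The other gives a combination of $zw^{n-1}zw^kz$ and $zw^k\cdot w^nz$. The first of these reduces to $0$. The second reduces to a combination of words beginning with $zw^kz$, and hence to $0$.

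By the Diamond Lemma [5], the words avoiding the leading words form a basis. Lemma 1.4(2), for the eight with centre $w^{n-1}$, gives $k+1$ of them in each length $k$. ∎

**Corollary 2.2** (well known). *If $r\ne0$ has degree $2$ and is not a scalar multiple of the square of a linear form, then $K\langle w,z\rangle/(r)$ has minimal growth.*

**Proof.** The hypothesis says that the coefficient matrix of $r$ is not symmetric of rank one, so it survives extension of scalars. Over an algebraically closed field we can change basis so that the coefficient of $w^2$ vanishes. The algebra is then some $E_1(\kappa,\lambda,\mu)$. ∎

**Remark 2.3.** Let $n\ge2$ and $\alpha\gamma\ne0$. The substitution $w\mapsto\alpha w+\beta z$, $z\mapsto\gamma z$ preserves the ideal generated by the $zw^kz$ with $k\le n-2$. Modulo that ideal, and up to a nonzero factor, it changes the parameters of the last relation by

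$$(\kappa,\lambda,\mu)\longmapsto(\gamma\kappa+\beta(\lambda+\mu),\ \alpha\lambda,\ \alpha\mu).$$

Thus $(\lambda:\mu)$ is unchanged. If $\lambda+\mu\ne0$, we can arrange $\kappa=0$. If $\lambda+\mu=0$, there are two classes, represented by $(0,1,-1)$ and $(1,1,-1)$.

## 3. The case $z^2=0$

For twisted planes, the next result corresponds to [2, Proposition 3.1.6]. Here we assume only the Hilbert function.

Let $n\ge2$, and let $X$ be the eight defined by excluding $zw^kz$ for $0\le k\le n-2$. Its turns are $w^{n+1}$, $w^nz$, $zw^n$ and $zw^{n-1}z$.

**Proposition 3.1.** *Let $A=K[X]/I$ have minimal growth, and let $r$ span $I_{n+1}$. Up to a scalar factor, one of the following holds in $K[X]$:*

1. *$r=zw^{n-1}z$;*
2. *$r=\kappa zw^{n-1}z+\lambda zw^n+\mu w^nz$ with $(\lambda,\mu)\neq(0,0)$, and $A=E_n(\kappa,\lambda,\mu)$;*
3. *$r=(w+\lambda z)^{n+1}$ for some $\lambda\in K$.*

**Proof.** Write

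$$r=\varepsilon w^{n+1}+\sum_{i=0}^n\lambda_iw^izw^{n-i}+\kappa zw^{n-1}z.$$

*Case $\varepsilon=0$.* Suppose that $\lambda_i\ne0$ for some $1\le i\le n-1$, and take the least such $i$. Use the order $w>z$. By Lemma 1.5, the largest word of $r$ must be $s=w^nz$. By Lemmas 1.2 and 1.4(2), $X^s$ is then a basis of $A$.

In $K[X]$ we have

$$r\,w^{i-1}z=\lambda_0zw^{n+i-1}z+\lambda_iw^izw^{n-1}z.$$

So the word $w^izw^{n-1}z\in X^s$ equals in $A$ a multiple of a smaller word. By Lemma 1.2 it is a combination of smaller words of $X^s$, which is a contradiction.

Hence $\lambda_1=\dots=\lambda_{n-1}=0$, and $r$ has the form 1 or 2. In the second case $A$ is a quotient of $E_n(\kappa,\lambda,\mu)$, and the two are equal by Proposition 2.1.

*Case $\varepsilon\ne0$.* Normalize $\varepsilon=1$. The set $X_{n+2}$ has one word without $z$, $n+2$ words with one $z$, and three words with two. Thus $\dim I_{n+2}=(n+6)-(n+3)=3$, and there is a nontrivial identity

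$$\alpha\,wr+\gamma\,zr=\beta\,rw+\delta\,rz.$$

The coefficients of $w^{n+2}$, $zw^{n+1}$ and $w^{n+1}z$ give $\alpha=\beta$, $\gamma=\beta\lambda_0$ and $\delta=\alpha\lambda_n$. Hence $\alpha\ne0$, and we may take $\alpha=\beta=1$.

For $1\le i\le n$, the coefficient of $w^izw^{n+1-i}$ gives $\lambda_{i-1}=\lambda_i$. Call the common value $\lambda$. The coefficient of $zw^{n-1}zw$ gives $\kappa=\gamma\lambda_{n-1}=\lambda^2$. Therefore $r=(w+\lambda z)^{n+1}$ in $K[X]$. ∎

## 4. The case $w^{n+1}=0$

**Proposition 4.1.** *Let $X$ be an eight with centre $u$ that contains none of the words $wwu$, $zzu$, $uww$, $uzz$. If $K[X]/I$ has minimal growth, then $I_N$ is spanned by a turn.*

**Proof.** Let $r=\sum_{s\in X_N}r_ss$ span $I_N$. By the hypothesis and extendability, the words of $X_N$ ending in $u$ are exactly $zwu$ and $wzu$. Hence $|X_{N+1}|=N+4$ and $\dim I_{N+1}=2$.

We claim that $wr=0$ or $zr=0$ in $K[X]$. Otherwise these two elements are linearly independent, so they span $I_{N+1}$. For each letter $c$ we can then write

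$$rc=\theta_{wc}\,wr+\theta_{zc}\,zr.$$

If $bvc\in X_{N+1}$, where $b$ is a letter, comparing the coefficients of $bvc$ gives

$$r_{bv}=\theta_{bc}\,r_{vc}.\tag{4}$$

In particular, if $bv$ occurs in $r$, then so does $vc$. Every path can be prolonged until it ends at $u$, so some word $bv$ occurring in $r$ ends in $u$. Both $bvw$ and $bvz$ lie in $X$, and (4) gives $\theta_{bw}\ne0$ and $r_{vz}\ne0$. Then $bvz$ has the nonzero coefficient $\theta_{bw}r_{vz}$ in $rw$. This is impossible, because all words of $rw$ end in $w$. The claim follows.

Choose a letter $b$ with $br=0$. No word occurring in $r$ can be extended on the left by $b$. But $b\bar buc\in X$ for both letters $c$. So every turn occurring in $r$ begins with $b$.

The same argument with left and right interchanged shows that all turns occurring in $r$ end with the same letter. Therefore at most one turn occurs in $r$. By Lemma 1.5, this turn is both the largest and the smallest word of $r$, so it is the only word. ∎

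**Theorem 4.2.** *Over any field, a graded algebra has minimal growth if and only if it is isomorphic to one of the following:*

1. *$K\langle w,z\rangle/(r)$, where $r\neq0$ has degree $2$ and is not a scalar multiple of a square;*
2. *$E_n(0,\lambda,\mu)$ with $(\lambda:\mu)\in\mathbb P^1(K)$, or $E_n(1,1,-1)$, where $n\ge2$;*
3. *$E_\infty$;*
4. *$S(\omega)$, where $\omega$ is a proper directive sequence.*

*Two algebras of type 1 are isomorphic exactly when their relations are proportional after a linear change of variables. There are no other isomorphisms between members of the list.*

**Proof.** All these algebras have minimal growth, by Sections 1.4 and 2.

Conversely, let $A$ have minimal growth. It has one quadratic relation, up to a scalar. If this is not a multiple of a square, Corollary 2.2 gives type 1. Otherwise choose a basis $w,z$ of $A_1$ with $z^2=0$. If $zw^kz=0$ for all $k$, then $A=E_\infty$ by dimension.

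In the remaining case, let $n\ge2$ be least with $zw^{n-1}z\ne0$, and apply Proposition 3.1. Its first alternative is excluded. The second gives type 2, by Remark 2.3. In the third, replace $w$ by $w+\lambda z$, which preserves the relations $zw^kz=0$ for $k\le n-2$. Then $A$ is a quotient of $K[X]$, where $X$ is the eight obtained from $n-1$ terms $zz$ followed by $ww$.

Consider this eight, or any eight obtained from it by further terms $ww$ and $zz$. Its centre $u$ has length at least $2n-1$. Since $zu$ and $uz$ belong to the language, $u$ begins and ends with $w^{n-1}$. Since $z^2$ and $w^{n+1}$ are excluded, the hypothesis of Proposition 4.1 holds.

Thus the next relation of $A$ is a turn. If it is $wuw$ or $zuz$, we repeat the argument with the next eight. If it is $wuz$ or $zuw$, we stop. This produces a proper directive sequence $\omega$ such that $A$ is a quotient of $S(\omega)$. The Hilbert functions agree, so $A=S(\omega)$.

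It remains to distinguish the algebras. An isomorphism is a linear change of variables that matches the relations. This gives the assertion on type 1, which is the only type with no nonzero square-zero element in degree one.

In types 2 and 3 we have $A/(z)=K[w]$, so $Kz$ is the only line of nilpotent elements in $A_1$. The least $n$ with $zA_{n-1}z\ne0$ is an invariant, and it is infinite in type 3. Remark 2.3 separates the algebras with the same $n$.

In type 4 there are exactly two such lines, $Kw$ and $Kz$. Indeed, if $\alpha\beta\ne0$, every word of $X(\omega)_k$ occurs in $(\alpha w+\beta z)^k$. The two lines are distinguished by $z^2=0\ne w^2$. An isomorphism therefore preserves the set of nonzero words, and this set determines $\omega$. ∎

## 5. The families $B(a,L)$ and $C^\pm(a,g/N)$

### 5.1. Existence of twisting maps

Let $\omega$ be a proper directive sequence and let $a\ne0,-1$. Put $t=1+a$ and $d=1/t$, and define in $S(\omega)$

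$$x=w+tz,\qquad y=w+z.$$

Let $h_i(s)$ be the number of letters $z$ among the first $i$ letters of a word $s$. Then

$$x^iy^{k-i}=\sum_{s\in X(\omega)_k}t^{h_i(s)}s,\qquad y^{k-1}(x-y)=a\sum_{\substack{s\in X(\omega)_k\\ s\text{ ends in }z}}s.\tag{5}$$

**Proposition 5.1.** *These elements make $S(\omega)$ a graded twisted plane, which we denote $S(\omega,a)$. Every twisted plane structure on $S(\omega)$ with $(x-y)^2=0$ equals $S(\omega,a)$ for exactly one $a$.*

**Proof.** Write $A=S(\omega)$. Let $k\geq1$, and let $v$ be the unique left special word of length $k-1$. Any other word $v'$ of that length has exactly one left extension, and $xv'$ is a nonzero multiple of that extension. Hence all words of length $k$ other than $wv$ and $zv$ vanish modulo $xA_{k-1}$. Moreover

$$wv\equiv-t\,zv,\qquad y^k\equiv wv+zv\equiv-a\,zv \pmod{xA_{k-1}}.$$

Thus $A_k=xA_{k-1}+Ky^k$. By induction the $k+1$ elements $x^iy^{k-i}$ span $A_k$, so they form a basis.

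Conversely, the generators $x,y$ of a twisted plane are not nilpotent, so each involves both $w$ and $z$. After rescaling $w$ and $z$, we have $y=w+z$. The condition $(x-y)^2=0$ then gives $x=w+tz$, with $t\ne0,1$. The scalar $t$ is determined by the condition that $x-ty$ is nilpotent and $t\neq1$. ∎

### 5.2. Infinite directive sequences

Let $\omega$ be infinite and proper, of order $n$. Each centre $u_i$ is a prefix of the next, so the centres converge to an infinite word $W$. For $k\ge1$, put $f_k=h_{k-1}(W)$.

**Lemma 5.2.** *Every word of $X(\omega)_k$ contains $f_k$ or $f_k+1$ letters $z$.*

**Proof.** The centres are left special. Hence the left special words of $X(\omega)$ are exactly the prefixes of $W$, and both values $f_k$ and $f_k+1$ occur.

We use the following classical fact [13, Proposition 2.1.3]. If a language has two words of equal length whose numbers of letters $z$ differ by at least two, then it contains $wvw$ and $zvz$ for some word $v$.

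Such a $v$ would be left special, hence a prefix of $W$. Choose $i$ with $|u_i|\le|v|<|u_{i+1}|$. In the eight $X^{(i)}$, the path $v$ starts at $u_i$ and stops before completing a cycle. Since $v$ is also right special, it ends at $u_i$, and so $v=u_i$. But one of $wu_iw$ and $zu_iz$ is excluded, a contradiction. ∎

**Proposition 5.3.** *Let $L_1<L_2<\cdots$ be the positions of the letter $z$ in $W$. Then $S(\omega,a)=B(a,L)$.*

**Proof.** The word $W$ begins with $w^{n-1}z$. It avoids $w^{n+1}$ and the $zw^kz$ with $k\le n-2$. Hence $L_1=n$ and $L_{j+1}-L_j\in\{n,n+1\}$.

To verify (2), we compare the coefficients of each $s\in X(\omega)_{k+1}$, using (5). On the left the coefficient is $a$ if $s$ ends in $z$, and $0$ otherwise.

Suppose that $L_j<k<L_{j+1}$. Then $f_k=f_{k+1}=j$, and the coefficient on the right is $d^j(t^{h_{k+1}(s)}-t^{h_k(s)})$. It is $0$ if $s$ ends in $w$. If $s$ ends in $z$, Lemma 5.2 forces $h_k(s)=j$, and the coefficient is $a$.

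Suppose that $k=L_j$. Then $f_k=j-1$ and $f_{k+1}=j$. The pair $(h_k(s),h_{k+1}(s))$ is $(j-1,j)$ or $(j,j+1)$ if $s$ ends in $z$, and $(j,j)$ otherwise. The coefficient $d^jt^{h_{k+1}(s)}-d^{j-1}t^{h_k(s)}+a$ on the right is respectively $a$, $a$ and $0$.

Thus (2) holds, and $L$ is quasi-balanced by Theorem 1.1(3). ∎

### 5.3. Finite directive sequences

Let $\omega$ be finite and proper, and let $X$ be the eight to which its last term is applied. Let $u$ be the centre of $X$. Let its labels $v_w,v_z$ have lengths $p,q$ and contain $p',q'$ letters $z$, respectively. Put $N=p+q$ and $g=p'+q'$. Since $\omega$ is proper, $p,q\ge2$.

For the first eight, $(p'/p,q'/q)=(0/1,1/1)$. By Lemma 1.4(3), a term $zz$ replaces the second fraction by the mediant $g/N$, and a term $ww$ replaces the first. This is the Stern–Brocot construction [11, Section 4.5]. Consequently $pq'-qp'=1$, and $g/N$ gives a bijection from finite sequences of terms $ww,zz$ onto the reduced fractions in $(0,1)$.

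The sequences beginning with $zz$ give the fractions below $1/2$. Among these, the sequences with no term $ww$ give the fractions with numerator $1$. So a finite proper directive sequence amounts to a reduced fraction $g/N$ with $2\le g<N/2$, together with a last term $wz$ or $zw$. We also have

$$pg=p'N+1,\qquad qg=q'N-1,\tag{6}$$

so $p,q,p',q'$ are the numbers defined in the Introduction.

**Proposition 5.4.** *The plane $S(\omega,a)$ is $C^-(a,g/N)$ if the last term of $\omega$ is $wz$, and $C^+(a,g/N)$ if it is $zw$.*

**Proof.** Replace the last term of $\omega$ by any infinite tail. This does not change the language in lengths less than $N$, and the resulting word $W$ begins with $u$. Hence Lemma 5.2 holds for $X_k$ when $k<N$, and the relations (2) hold for $k\le N-2$.

The closed path that runs around $C_w$ and then $C_z$, read cyclically, passes once through every word of $X_N$ except $wuw$ and $zuz$. Repeating this path spells a word of period $N$. So these $N$ words are the cyclic shifts of $v_wv_z$. Each contains $g$ letters $z$, and the sum of $h_k$ over all of them is $kg$.

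For $0<k<N$, the number $kg/N$ is not an integer. Lemma 5.2 therefore gives $f_k=\lfloor kg/N\rfloor$, and exactly $kg-Nf_k$ of the shifts have $h_k=f_k+1$. The shift $wuz$ shows that $u$ contains $g-1$ letters $z$. The formula for $f_k$ places them at the positions $L_j=\lfloor jN/g\rfloor$, for $1\le j<g$.

For $0<k<N$ and either letter $c$, we have $h_k(wuc)=f_k$ and $h_k(zuc)=f_k+1$. By (6), the only shift with $h_p\ne p'$ is $zuw$, and the only shift with $h_q\ne q'$ is $wuz$. This gives the following table. Its last two columns are the coefficients of the word on the right sides of (3$^\mp$), computed from (5).

| Word of $X_N$ | $h_p$ | $h_q$ | $h_{N-1}$ | $h_N$ | (3$^-$) | (3$^+$) |
|---|---|---|---|---|---|---|
| $wuw$ | $p'$ | $q'-1$ | $g-1$ | $g-1$ | $0$ | $0$ |
| $wuz$ | $p'$ | $q'-1$ | $g-1$ | $g$ | $ad$ | $a$ |
| $zuw$ | $p'+1$ | $q'$ | $g$ | $g$ | $0$ | $-a^2$ |
| $zuz$ | $p'+1$ | $q'$ | $g$ | $g+1$ | $a$ | $a$ |
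| others ending in $z$ | $p'$ | $q'$ | $g-1$ | $g$ | $a$ | $a$ |
| others ending in $w$ | $p'$ | $q'$ | $g$ | $g$ | $0$ | $0$ |

On the left side, the coefficient is $a$ for words ending in $z$ and $0$ for the others. So (3$^-$) holds when $wuz$ is excluded, and (3$^+$) holds when $zuw$ is excluded.

By induction on the length, the commutation relations for $k\le N-1$ rewrite every word in $x,y$ of length at most $N$ in the basis $\{x^iy^j\}$. They therefore imply all relations of degree at most $N$. Since $S(\omega)$ is defined by words of length at most $N$, they give a presentation of it. ∎

### 5.4. The classification

**Theorem 5.5.** *Let $K$ be any field. A graded twisted plane is either one of the quadratic planes of Theorem 1.1(1) or, after a unique rescaling of $x$, exactly one of the following:*

1. *the plane defined by $(x-y)y^k(x-y)=0$ for all $k\ge0$;*
2. *$A(n,d,a)$, with $n\ge2$ and $R_k(a,d)\ne0$ for all $k\ge1$;*
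3. *$B(a,L)$, with $a\ne0,-1$ and $L$ quasi-balanced as in Theorem 1.1(3);*
4. *$C^-(a,g/N)$ or $C^+(a,g/N)$, with $a\ne0,-1$, $\gcd(g,N)=1$ and $2\le g<N/2$.*

*All of these are graded twisted planes. Those satisfying (1) are exactly the planes in items 3 and 4.*

**Proof.** The relation $yx=\alpha x^2+\beta xy+\gamma y^2$ is a multiple of a square exactly when $(\beta,\alpha\gamma)=(-1,1)$. If it is not, Corollary 2.2 and Theorem 1.1(1) apply. If it is, a unique rescaling of $x$ gives $(x-y)^2=0$. The algebra $A$ then has type 2, 3 or 4 in Theorem 4.2.

In type 3 we may take $z=x-y$ and $w=y$, which gives item 1. This is a twisted plane, since $x^i(x-y)y^j=w^izw^j$ and these elements, with the powers of $y$, span $E_\infty$.

In type 2, Remark 2.3 again lets us take $z=x-y$ and $w=y$. The last defining relation becomes

$$\kappa\,xy^{n-1}z+(\mu-\kappa)y^nz+\lambda(xy^n-y^{n+1})=0.$$

Suppose that $\mu=\kappa$. Since $y^{n+1}\notin xA$, we get $\lambda=0$, and hence $\kappa=\mu\neq0$. Left multiplication by $x$ is injective, so $y^{n-1}z=0$. This is false in $E_n(\kappa,\lambda,\mu)$. We can therefore normalize $\mu-\kappa=1$. With $d=-\kappa$ and $a=\lambda$, Theorem 1.1(2) gives item 2, and the parameters are unique. Note that $R_2(0,1)=0$, so the pair $(d,a)=(1,0)$ is excluded from the list.

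In type 4, Theorem 4.2 and Proposition 5.1 show that the plane is $S(\omega,a)$ for a unique pair $(\omega,a)$. Propositions 5.3 and 5.4 give items 3 and 4. These two items are disjoint: (3$^\pm$) contains $x^qy^p$ or $x^py^q$ with $p,q\ge2$, while no such monomial appears on the right side of (2).

Existence in items 2 and 3 is Theorem 1.1, and in item 4 it is Propositions 5.1 and 5.4. Finally, (1) is the case $k\le L_1$ of (2), so it holds in items 3 and 4. It does not hold in items 1 and 2, where $y^n(x-y)$ has a different expression: there its coefficients of $x^{n+1}$ and $x^ny$ sum to zero, and at the first $k$ with $y^k(x-y)\ne x^k(x-y)$ in (1) they sum to $d-1\ne0$. ∎

**Corollary 5.6.** *The plane $C^\pm(a,g/N)$ has the $m$-extension property if and only if $m\ge N$. For each $a\neq0,-1$ and $N\ge3$, exactly $\varphi(N)-2$ planes with parameter $a$ in case (1) have $N$ as their least such $m$. Here $\varphi$ is Euler's function.*

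**Proof.** The relations with $k\le N-1$ present the algebra, by Proposition 5.4. On the other hand, $C^-$ and $C^+$ are different planes with the same relations for $k\le N-2$.

A plane $S(\omega,a)$ with $\omega$ infinite has the $m$-extension property for no $m$, because changing a late term of $\omega$ gives another plane with the same initial relations. Finally, there are $\varphi(N)/2-1$ admissible values of $g$, and two signs for each. ∎

**Example 5.7.** Take $g/N=2/(2n+1)$, so that $p=n+1$, $q=n$ and $p'=q'=1$. Then (3$^-$) and (3$^+$) become

$$y^{2n}(x-y)=d^2x^{2n+1}-dx^{2n}y+adx^ny^{n+1},$$

$$y^{2n}(x-y)=dx^{2n+1}-dx^{2n}y-adx^{n+1}y^n+ay^{2n+1}.$$

These are the undecided cases in [2, Propositions 4.2.2(2) and 4.2.4(2)]. Each is realized by exactly one twisted plane, for every $n\ge2$ and $a\ne0,-1$. For instance,

$$C^-(a,2/5)=K\langle x,y\rangle\big/\big((x-y)^2,\ (x-ty)^3,\ (x-ty)^2(x-y)(x-ty)(x-y)\big),\qquad t=1+a.$$

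**Corollary 5.8.** *Over an algebraically closed field, a graded algebra admits a twisted plane structure if and only if it has minimal growth.*

**Proof.** Necessity is clear. For the converse we go through Theorem 4.2.

An algebra of type 1 is some $E_1(\kappa,\lambda,\mu)$. It has basis $\{z^iw^j\}$ if $\mu\ne0$, and $\{w^iz^j\}$ if $\lambda\ne0$. Types 3 and 4 were treated above.

For type 2, use $A(n,d,a)=E_n(-d,a,1-d)$ and Remark 2.3:

- For $d=0$ we have $R_k=1$, and we obtain $E_n(0,a,1)$ for every $a$.
- For $d=a=1$ we have $R_k=(-1)^{k-1}$, and we obtain $E_n(0,1,0)$.
- For $d$ outside the prime field and $a=d-1$, we have $R_k=(1-d)^{k-1}(1+(k-1)d)\ne0$, and we obtain $E_n(1,1,-1)$. ∎

## Conclusions

1. Theorem 4.2 lists all graded algebras generated in degree one that have the Hilbert function of $K[x,y]$.
2. Theorem 5.5 lists all graded twisted planes. Every plane in case (1) is a monomial algebra in the generators $x-y$ and $x-(1+a)y$.
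3. The first two open problems of [2] have affirmative answers (Example 5.7 and Corollary 5.6). In particular, the conjecture in the classification tables of [2] and [3] is false.

**Open problems**

1. The third problem of [2], the Hochschild cohomology of the graded twisted planes, is not treated here.
2. Which filtered algebras have an algebra from Theorem 4.2 as their associated graded algebra?
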